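\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\def\cstar{$C^*$-algebra}

\begin{document}
\title[Asymptotic Stability by Finite Fourier Sums]
{Asymptotic Stability by Finite Fourier Sums:\\ Completely positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Arveson's theorem that the powers of a
completely positive contraction with relatively compact orbits are
asymptotic to the powers of a $*$-automorphism, unique up to conjugacy.
The versions for von Neumann algebras and one-parameter semigroups are
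included.

The usual proofs rely on almost periodic functions, or on compact
semigroups and harmonic analysis on compact groups. These are replaced by
the pigeonhole principle and one finite sum over roots of unity.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This note gives an elementary proof of the asymptotic stability theorem of
Arveson \cite{Arv}. Let $P$ be a completely positive contraction on a
\cstar\ $A$, and suppose that $P$ is {\em locally finite}, meaning that
each orbit $\{a,P(a),P^2(a),\dots\}$ has compact closure in norm. The
theorem provides a $*$-automorphism $\alpha$ of a second \cstar\ $B$, and
completely positive contractions $\theta:A\to B$ and $\theta_*:B\to A$
with $\theta\circ\theta_*=\id_B$, such that
\begin{equation}\label{E:model}
\lim_{n\to\infty}\|P^n(a)-\theta_*\circ\alpha^n\circ\theta(a)\|=0,
\qquad a\in A.
\end{equation}
It also says that $(B,\alpha)$ is unique up to conjugacy, and it
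identifies $B$ with the closed span of the eigenvectors of $P$ whose
eigenvalues lie on the unit circle $\mathbb T$.

The substance of this result is a fact about a locally finite contraction
$T$ of a Banach space: the space is the direct sum of the closed span of
such eigenvectors and the subspace on which $T^n$ tends strongly to zero.
There are two established ways to prove it. Arveson analyzes the limit set
of each orbit, places each limit point in a subspace on which $T$ is an
invertible isometry, and then quotes the Bohr--von Neumann theory of almost
periodic representations to obtain eigenvectors. The shorter way is to
recognize a case of the decomposition of Jacobs, de Leeuw and Glicksberg
\cite{Jac,dLG}; see \cite[Theorem V.2.14]{EN}, \cite[Chapter 16]{EFHN} and
\cite{GH}. That is the tool used in later work on positive maps of operator
algebras \cite{BGKS,GG,BD}. Its proof passes to the compact semigroup
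generated by $T$, shows that the minimal ideal is a compact group, and
integrates against the characters of this group with respect to Haar
measure. The completeness of the characters then shows that there are
enough eigenvectors. Either way, one first isolates the reversible part of
$T$, and then applies a substantial theorem of harmonic analysis to it.

We look for the eigenvectors first. By the pigeonhole principle, a fixed
proportion of the vectors $x,Tx,\dots,T^{n-1}x$ lie close together. Let
$f(T)x$ be their average. Then $f(T)^2x$ is close to a point of the orbit,
and finite Fourier inversion expresses it as a combination of approximate
eigenvectors, with coefficients whose absolute sum is bounded independently
of $n$. It follows that the orbit approaches the span of the true
eigenvectors (Lemma \ref{L:key}). The limiting idempotent, the splitting
and the uniqueness assertions can be read off from this. We use no compact
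semigroups, invariant means, Haar measure or spectral theory, and no
theorem about almost periodic functions. The only harmonic analysis in the
proof of \eqref{E:model} is the summation of a finite geometric series.

The theorems are not new, and the ingredients of the proof have a history.
Convolving a dense set with itself to make its Fourier coefficients
absolutely summable is Bogolyubov's device \cite{Bog}, introduced for
almost periodic functions and now familiar in additive combinatorics. That
cluster points of ergodic averages are eigenvectors is the usual first step
in the mean ergodic theorem \cite{Yos}. Simultaneous recurrence of
eigenvalues is used in \cite{Arv} to exhibit the idempotent as a limit of
powers, a fact noted in finite dimensions by Kuperberg \cite{Kup}. Our
contribution is to apply Bogolyubov's device directly to a finite segment
of a forward orbit, so that no reversible part has to be constructed
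beforehand. The Jacobs--de Leeuw--Glicksberg theory also covers weakly
compact orbits and general abelian semigroups, about which we make no claim.

Section \ref{S:contr} contains the new argument. Section \ref{S:models}
supplies the standard algebra that produces $B$, with proofs. We then
obtain the results for \cstar s, von Neumann algebras and semigroups.
Theorems \ref{T:banach}, \ref{T:cstar}, \ref{T:wstar} and \ref{T:semi}
below contain Theorems 2.6, 4.1, 5.4 and 6.3 of \cite{Arv}, respectively.

\section{Eigenvectors of Locally Finite Contractions}\label{S:contr}

Let $T$ be a contraction on a complex Banach space $X$. We keep the
terminology of \cite{Arv}. Thus $T$ is {\em locally finite} if all of its
orbits are relatively compact in norm, and an eigenvector is {\em maximal}
if its eigenvalue belongs to $\mathbb T$. We write $V$ for the linear
span, not closed, of the maximal eigenvectors of $T$. Clearly $TV=V$.

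A {\em quasiautomorphism} of $X$ is a contraction $R$ that maps $RX$
isometrically onto itself. Such an operator satisfies
\begin{equation}\label{E:flat}
\|R^nx\|=\|Rx\|,\qquad x\in X,\quad n\geq1.
\end{equation}

\begin{thm}\label{T:banach}
Let $T$ be a locally finite contraction on $X$. The sequence
$T,T^2,\dots$ has exactly one idempotent strong cluster point $E$. It is a
contraction that commutes with $T$, its range is $\overline V$, and the
restriction $U$ of $T$ to $EX$ is an invertible isometry. In particular,
the eigenvectors of $U$ span a dense subspace of $EX$, and the point
spectra satisfy $\sigma_p(U)=\sigma_p(T)\cap\mathbb T$.

The operator $S=TE$ is a quasiautomorphism, and
\begin{equation}\label{E:asymp}
\lim_{n\to\infty}\|T^nx-S^nx\|=0,\qquad x\in X.
\end{equation}
No other quasiautomorphism, indeed no other bounded operator satisfying
\eqref{E:flat}, can take the place of $S$ in \eqref{E:asymp}.
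\end{thm}

The theorem rests on the following approximation property.

\begin{lem}\label{L:key}
Let $T$ be a locally finite contraction. For every $x\in X$ and
$\epsilon>0$ there is a vector $v\in V$ such that
$\|T^mx-T^mv\|<\epsilon$ for all large $m$.
\end{lem}

\begin{proof}
Consider the averages
$$
y_n(z)=\frac1{2n}\sum_{k=0}^{2n-1}z^{-k}T^kx,\qquad z\in\mathbb T,\quad n\geq1.
$$
They lie in the closed absolutely convex hull $K$ of the orbit of $x$. This
set is compact: if the orbit lies within $\eta$ of a finite set, then $K$
lies within $\eta$ of the compact absolutely convex hull of that set.
Telescoping gives $\|Ty_n(z)-zy_n(z)\|\leq\|x\|/n$. Consequently
$$
\delta_n=\sup_{z\in\mathbb T}\dist(y_n(z),V)\to0\quad\text{as }n\to\infty.
$$
For otherwise we could find $n_k\to\infty$ and $z_k\to\lambda$ such that
$y_{n_k}(z_k)$ converges to a vector $y\notin V$, although $Ty=\lambda y$.

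Cover the orbit of $x$ by $r$ sets of diameter at most $\epsilon/4$, and
fix $n$ so large that $2r\delta_n<\epsilon/2$. There is a set
$J\subseteq\{0,\dots,n-1\}$ with $|J|\geq n/r$ such that the vectors
$T^jx$, $j\in J$, all belong to one of these sets. Put
$$
f(z)=\frac1{|J|}\sum_{j\in J}z^j,
$$
and fix any $j\in J$. Since $\|f(T)x-T^jx\|\leq\epsilon/4$ and
$\|f(T)\|\leq1$,
\begin{equation}\label{E:near}
\|f(T)^2x-T^{2j}x\|=\|(f(T)+T^j)(f(T)x-T^jx)\|\leq\epsilon/2.
\end{equation}

The sum of $z^k$ over the $2n$th roots of unity is $2n$ when $k=0$, and is
$0$ when $0<|k|<2n$. As $f^2$ has degree less than $2n$, this gives
\begin{equation}\label{E:fourier}
f(T)^2x=\sum_{z^{2n}=1}f(z)^2\,y_n(z),
\qquad
\sum_{z^{2n}=1}|f(z)|^2=\frac{2n}{|J|}\leq2r.
\end{equation}
Hence $\dist(f(T)^2x,V)\leq2r\delta_n<\epsilon/2$, and
$\dist(T^{2j}x,V)<\epsilon$ by \eqref{E:near}. Since $V=T^{2j}V$, some
$v\in V$ satisfies $\|T^{2j}(x-v)\|<\epsilon$. The inequality persists for
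higher powers because $T$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:banach}]
Given $\lambda_1,\dots,\lambda_k\in\mathbb T$, the sequence
$(\lambda_1^n,\dots,\lambda_k^n)$ has a convergent subsequence. Taking
quotients of its terms, we see that $(\lambda_1^n,\dots,\lambda_k^n)$ is
arbitrarily close to $(1,\dots,1)$ for arbitrarily large $n$. So there is a
net of positive integers $n_\nu\to\infty$ such that $\lambda^{n_\nu}\to1$
for every $\lambda\in\mathbb T$. Then $T^{n_\nu}v\to v$ for all $v\in V$.

Given $x$ and $\epsilon$, take $v$ as in Lemma \ref{L:key}. Then
$\limsup_\nu\|T^{n_\nu}x-v\|\leq\epsilon$. As $\epsilon$ is arbitrary, the
net $T^{n_\nu}x$ is Cauchy. Its limit $Ex$ satisfies
$\|Ex-v\|\leq\epsilon$, and therefore $\|T^mx-T^mEx\|<2\epsilon$ for large
$m$. Thus $E$ is a linear contraction that commutes with $T$, maps $X$ into
$\overline V$, and satisfies
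\begin{equation}\label{E:null}
\lim_{m\to\infty}\|T^m(x-Ex)\|=0,\qquad x\in X.
\end{equation}
Since $E$ fixes $V$ pointwise, it is an idempotent with range $\overline V$.

For $y\in EX$ we have
$\|y\|=\lim_\nu\|T^{n_\nu}y\|\leq\|Ty\|\leq\|y\|$. So $U$ is an isometry,
and it is onto because $TV=V$. The statements about its eigenvectors follow
from $EX=\overline V$. Hence $S=TE$ is a quasiautomorphism with
$S^n=T^nE$, and \eqref{E:asymp} is \eqref{E:null}.

Suppose that $R$ satisfies \eqref{E:flat} and that $T^n-R^n\to0$ strongly.
By \eqref{E:flat} and \eqref{E:null}, $R$ vanishes on $\ker E$. Also
$R^{n_\nu}\to E$ strongly, so
$$
R=RE=\lim_\nu R^{n_\nu+1}=\lim_\nu T^{n_\nu+1}=TE.
$$
Finally, any strong cluster point $F$ of the powers of $T$ vanishes on
$\ker E$ by \eqref{E:null}, and maps $EX$ isometrically into itself. An
injective idempotent is the identity, so $F^2=F$ forces $F=E$.
\end{proof}

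\begin{rem}\label{R:inverse}
The operator $W=U^{-1}E$ satisfies $TW=WT=E$, and it is the strong limit of
$T^{n_\nu-1}$. Indeed, $T^{n_\nu-1}Ex=T^{n_\nu}Wx\to Wx$, while
$T^{n_\nu-1}(x-Ex)\to0$ by \eqref{E:null}.
\end{rem}

\section{Quasiautomorphisms and their Models}\label{S:models}

The algebra in this section is known \cite{CE,Arv}, and is common to all
proofs of the theorem. We include it so that nothing need be quoted beyond
the basic properties of completely positive maps: a completely positive
contraction, or {\em CP contraction}, $\phi$ between \cstar s, unital or
not, is completely contractive and satisfies the Schwarz inequality
$\phi(a)^*\phi(a)\leq\phi(a^*a)$ \cite[Section 1.5]{BO}.

\begin{defn}
A CP contraction $Q$ on a \cstar\ $A$ is a {\em quasiautomorphism} if
$Q=\alpha\circ E$ for an idempotent CP contraction $E$ and a complete
isometry $\alpha$ of $E(A)$ onto itself. A {\em model} for $Q$ is a \cstar\
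$B$ with a $*$-automorphism $\beta$, for which there are CP contractions
$\theta:A\to B$ and $\theta_*:B\to A$ satisfying
$$
\theta\circ\theta_*=\id_B,\qquad Q=\theta_*\circ\beta\circ\theta.
$$
\end{defn}

Such a $Q$ is also a quasiautomorphism of the Banach space $A$.

\begin{lem}[Choi--Effros]\label{L:CE}
Let $E$ be an idempotent CP contraction on $A$. With the product
$x\bullet y=E(xy)$, and the norm and involution of $A$, the space $B=E(A)$
is a \cstar. The maps $E:A\to B$ and $B\hookrightarrow A$ are CP
contractions.
\end{lem}

\begin{proof}
We use the usual multiplicative domain argument. The sesquilinear map
$D(a,b)=E\bigl(E(a^*b)-E(a)^*E(b)\bigr)$ satisfies $D(a,a)\geq0$, and
$D(x,x)=0$ for $x\in B$. Composing with states and applying the
Cauchy--Schwarz inequality gives $D(x,b)=0$. Since $B$ is self-adjoint,
$$
E(xE(b))=E(xb),\qquad E(E(b)x)=E(bx),\qquad x\in B,\quad b\in A.
$$
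So both $(x\bullet y)\bullet z$ and $x\bullet(y\bullet z)$ equal $E(xyz)$,
and $B$ is a Banach $*$-algebra. From $x^*x\leq E(x^*x)=x^*\bullet x$ we
obtain the $C^*$-identity, and we see that positive elements of $B$ are
positive in $A$.

Conversely, let $h\in B$ be positive in $A$, and let $k$ be its negative
part in $B$. Then $k\bullet k\bullet k=-k\bullet h\bullet k=-E(khk)$ is
both positive and negative in $A$, so $k=0$. The two orders on $B$
therefore agree. Applying this to $\id_n\otimes E$ shows that they agree on
$M_n(B)$ as well, which proves the last assertion.
\end{proof}

\begin{lem}\label{L:iso}
If $\phi$ and $\psi$ are mutually inverse CP contractions between
\cstar s, then $\phi$ is a $*$-isomorphism.
\end{lem}

\begin{proof}
The Schwarz inequality for $\psi$ gives $x^*x\leq\psi(\phi(x)^*\phi(x))$.
Applying $\phi$, we get $\phi(x^*x)\leq\phi(x)^*\phi(x)\leq\phi(x^*x)$. Now
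polarize.
\end{proof}

\begin{prop}\label{P:model}
Let $P$, $W$ and $E$ be CP contractions on $A$ with $PW=WP=E=E^2$. Then
$Q=PE$ is a quasiautomorphism. The restriction $\alpha$ of $P$ to the
\cstar\ $B=E(A)$ is a $*$-automorphism, $(B,\alpha)$ is a model for $Q$,
and every model for $Q$ is conjugate to it.
\end{prop}

\begin{proof}
Both $P$ and $W$ commute with $E$, so they restrict to mutually inverse
complete contractions of $E(A)$. Thus $\alpha$ is a surjective complete
isometry and $Q=\alpha\circ E$. By Lemma \ref{L:CE} the two restrictions
are CP contractions of the \cstar\ $B$, so $\alpha$ is a $*$-automorphism
by Lemma \ref{L:iso}. Taking $E$ for $\theta$ and the inclusion for
$\theta_*$ makes $(B,\alpha)$ a model.

Let $(C,\gamma)$ be another model, with maps $\pi:A\to C$ and
$\pi_*:C\to A$. Since $\gamma\circ\pi$ is onto, $\pi_*(C)=Q(A)=B$. So
$\pi_*:C\to B$ and $\pi|_B:B\to C$ are mutually inverse CP contractions.
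By Lemma \ref{L:iso}, $\pi_*$ is a $*$-isomorphism, and
$\alpha\circ\pi_*=Q\circ\pi_*=\pi_*\circ\gamma$.
\end{proof}

\section{Applications to \cstar s}\label{S:cstar}

We can now prove the main theorem. The algebra $A$ need not have a unit.

\begin{thm}\label{T:cstar}
Let $P$ be a locally finite CP contraction on a \cstar\ $A$. Exactly one
quasiautomorphism $Q$ of $A$ satisfies
$$
\lim_{n\to\infty}\|P^n(a)-Q^n(a)\|=0,\qquad a\in A.
$$
It is $Q=\alpha\circ E$, where $E$ is the only idempotent point-norm
cluster point of the powers of $P$, and $\alpha$ is the restriction of $P$
to $E(A)$. The map $E$ is a CP contraction, and $E(A)$ is the closed span
of the maximal eigenvectors of $P$.

With the product $E(xy)$, the space $B=E(A)$ is a \cstar, unital if $P$ is
unital, and $\alpha$ is a $*$-automorphism of $B$. Up to conjugacy,
$(B,\alpha)$ is the only $C^*$-dynamical system related to $P$ as in
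\eqref{E:model}.
\end{thm}

\begin{proof}
Apply Theorem \ref{T:banach} and Remark \ref{R:inverse} to $T=P$. The
operators $E$ and $W$ are point-norm limits of powers of $P$, so they are
CP contractions. By Proposition \ref{P:model}, $Q=PE$ is a
quasiautomorphism with model $(B,\alpha)$. The first paragraph of the
statement, and \eqref{E:model}, now follow from Theorem \ref{T:banach}. If
$P(\mathbf 1)=\mathbf 1$, then $E(\mathbf 1)=\mathbf 1$ is a unit for $B$.

Suppose that $(C,\gamma)$ is related to $P$ as in \eqref{E:model}, by maps
$\pi$ and $\pi_*$. The powers of $R=\pi_*\circ\gamma\circ\pi$ are
$\pi_*\circ\gamma^n\circ\pi$, and $\pi_*$ is isometric because it has a
contractive left inverse. So $R$ satisfies \eqref{E:flat}, and $R=Q$ by
Theorem \ref{T:banach}. Thus $(C,\gamma)$ is a model for $Q$, and it is
conjugate to $(B,\alpha)$.
\end{proof}

\section{Applications to von Neumann algebras}\label{S:wstar}

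Let $M$ be a von Neumann algebra and $P:M\to M$ a normal unital completely
positive map, with preadjoint $P_*(\rho)=\rho\circ P$. In this setting $P$
is called {\em locally finite} if every normal state has a relatively
norm-compact orbit under $P_*$. Since normal states span $M_*$, this says
that $P_*$ is a locally finite contraction. A {\em quasiautomorphism} of
$M$ is a normal unital completely positive map that has norm-closed range
and acts on that range as a surjective complete isometry.

\begin{thm}\label{T:wstar}
If $P$ is locally finite, then exactly one quasiautomorphism $Q$ of $M$
satisfies
$$
\lim_{n\to\infty}\|\rho\circ P^n-\rho\circ Q^n\|=0
$$
for all normal states $\rho$. It is $Q=\alpha\circ E$, where $\alpha$ is
the restriction of $P$ to $E(M)$, and $E$ is the only idempotent for which
\begin{equation}\label{E:predual}
\lim_\nu\|\rho\circ P^{n_\nu}-\rho\circ E\|=0,\qquad\rho\in M_*,
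\end{equation}
along some net $n_\nu\to\infty$. If $M_*$ is separable, the net can be
taken to be an increasing sequence.

The map $E$ is normal, unital and completely positive, and $E_*(M_*)$ is
the closed span of the maximal eigenvectors of $P_*$. With the product
$E(xy)$, the space $E(M)$ is a von Neumann algebra, and $(E(M),\alpha)$ is
the unique model for $Q$ up to conjugacy.
\end{thm}

\begin{proof}
Theorem \ref{T:banach} and Remark \ref{R:inverse}, applied to $P_*$, give
operators $E_*$ and $W_*$ on $M_*$. Their adjoints $E$ and $W$ are normal.
They are point-weak$^*$ limits of powers of $P$, hence unital and
completely positive, and $PW=WP=E=E^2$. So Proposition \ref{P:model}
applies, and $Q=PE$ has the required asymptotic property by
\eqref{E:asymp}. The space $E(M)=\ker(\id-E)$ is weak$^*$-closed, so it is
a dual space. A \cstar\ that is a dual space is a von Neumann algebra, by
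Sakai's theorem \cite[Theorem 1.16.7]{Sak}.

If $R$ is any quasiautomorphism of $M$, then each $R^n$, $n\geq1$, carries
the unit ball of $M$ onto that of $R(M)$. Hence $\|\rho\circ R^n\|$ does
not depend on $n$, which is \eqref{E:flat} for $R_*$. The uniqueness of $Q$
thus follows from Theorem \ref{T:banach}. So do the description of
$E_*(M_*)$ and the uniqueness of $E$, because any map satisfying
\eqref{E:predual} is the adjoint of a strong cluster point of the powers of
$P_*$. When $M_*$ has a dense sequence $\rho_1,\rho_2,\dots$, choose
$n_1<n_2<\cdots$ with $\|\rho_j\circ P^{n_k}-\rho_j\circ E\|\leq1/k$ for
$j\leq k$.
\end{proof}

\section{Semigroups}\label{S:semi}

The continuous case reduces to the discrete one. Let $\{T_t:t\geq0\}$ be a
strongly continuous semigroup of contractions on $X$, with $T_0=\mathbf 1$
and with relatively compact orbits. A nonzero vector $x$ is a {\em maximal
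eigenvector} of the semigroup if there is a real $\lambda$ such that
$T_tx=e^{it\lambda}x$ for all $t\geq0$.

\begin{thm}\label{T:semi}
Exactly one strongly continuous semigroup $\{S_t:t\geq0\}$ of
quasiautomorphisms satisfies $\|T_tx-S_tx\|\to0$ as $t\to\infty$ for all
$x\in X$. It is $S_t=T_tE$, where $E$ is the only idempotent strong cluster
point of $T_t$ as $t\to\infty$. The restrictions $U_t$ of $T_t$ to $EX$ are
invertible isometries. The eigenvectors of the semigroup $\{U_t\}$ are
precisely the maximal eigenvectors of $\{T_t\}$, and $EX$ is their closed
span.
\end{thm}

\begin{proof}
Let $E$ be the idempotent that Theorem \ref{T:banach} associates with
$T_1$. As a strong limit of powers of $T_1$, it commutes with every $T_t$.
The norm $\|T_t(x-Ex)\|$ is nonincreasing in $t$, so it tends to zero by
\eqref{E:null}. For an integer $n\geq t$, the invertible isometry $U_n$ is
the product of the commuting contractions $U_t$ and $U_{n-t}$, so $U_t$ is
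an invertible isometry. This proves the existence of $\{S_t\}$. Its
uniqueness follows from Theorem \ref{T:banach}, applied to $T_t$ for each
$t>0$, and from continuity at $t=0$. The uniqueness of $E$ is proved as in
the last two sentences of the proof of that theorem.

Maximal eigenvectors of the semigroup belong to $EX$, and eigenvectors of
the isometric semigroup $\{U_t\}$ are maximal. It remains to approximate a
vector $x$ with $T_1x=e^{i\lambda}x$, $\lambda\in\mathbb R$. The function
$g(t)=e^{-it\lambda}T_tx$ is continuous with period $1$. Its Fourier
coefficients $x_k=\int_0^1e^{-2\pi ikt}g(t)\,dt$ satisfy
$T_sx_k=e^{is(\lambda+2\pi k)}x_k$, and by Fej\'er's theorem $x=g(0)$ lies
in their closed span.
\end{proof}

\end{document}
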